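\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}{\bar\kappa}

\title{Bounding the role of CP-conserving processes in dark matter
particle-antiparticle asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When dark matter acquires an asymmetry through its own scatterings,
CP-conserving pair annihilation both suppresses the asymmetric yield and removes
the symmetric component. We show that the two effects cancel up to a logarithm.
For $s$-wave annihilation, the final fractional asymmetry obeys
$\artanh r_\infty\le\artanh 2\kappa+\kappa x_F/2$, where $x_F$ is the
freeze-out value of $m_\chi/T$ and $\kappa$ measures the CP-violation relative
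to the wash-out. We prove this for the nonlinear Boltzmann equations of the
self-scattering and semi-annihilation models. A dominantly asymmetric relic
therefore needs CP-violation of order ten percent, and $r_\infty$ tends to zero
as the inverse logarithm of the annihilation rate. For self-scattering, we also
obtain a closed-form solution, which shows that the coefficient of $x_F$ is
optimal. We then use $S$-matrix unitarity to bound $\kappa$ by the annihilation
cross-section itself. For a complex scalar with $2\to2$ contact interactions and
the observed relic density, this gives $r_\infty\le m_\chi/(10~{\rm TeV})$ for
$g_*\ge100$, whatever the couplings and phases.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A particle-antiparticle asymmetry can arise in an initially symmetric Universe
once the Sakharov conditions are met~\cite{Sakharov}. The CP-violating reaction
need not be a decay. Scatterings can serve as well, subject to the sum rules
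imposed by CPT and unitarity~\cite{KolbWolfram,Baldes}. A particularly economical
possibility is that the dark matter (DM) generates its own asymmetry as it
freezes out, through self-scattering~\cite{GGMZ2} or
semi-annihilation~\cite{GGMZ3}. The outcome is measured by the late-time value
$r_\infty$ of $r=|Y_\chi-Y_{\chi^\dagger}|/(Y_\chi+Y_{\chi^\dagger})$, where
$Y_i$ are the yields.

CP-conserving annihilation affects $r_\infty$ in two ways. It keeps the DM close
to equilibrium, as gauge scatterings do in triplet leptogenesis~\cite{Hambye},
and it later removes the symmetric component. For a \emph{given} asymmetric
yield, the second effect drives $r_\infty$ to one exponentially as the
cross-section grows~\cite{Graesser,Iminniyaz}; particle-antiparticle conversions
were included in Ref.~\cite{Ivanov}. Ghosh, Ghosh and
Mukhopadhyay~\cite{GGM} identified this dual role for asymmetries produced in
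the mother sector, their type B-I. They found numerically that $r_\infty$ rises
towards one with the annihilation rate. They saw it fall again in the
semi-annihilation model, but not in the range they displayed for the
self-scattering model.

The closest analytic result is that of Ref.~\cite{GGMZ2}. There the equations
are linearized about equilibrium, and the asymmetry is taken to freeze at an
estimated temperature, with annihilation assumed to dominate. This estimate does
not tell us how large $r_\infty$ can be in general. Ref.~\cite{GGMZ3} suggested
that strong annihilation can turn a tiny CP-violation into a maximal asymmetry.
Bla\v{z}ek, Mat\'ak and Zaujec~\cite{Blazek} showed that the treatment in
Ref.~\cite{GGMZ3} conflicts with unitarity, and obtained a total asymmetry by
adding long-lived particles. To our knowledge, it has remained open how much
annihilation can achieve when the DM is the only species out of equilibrium.

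In this paper we answer this question analytically. There are three results.
\begin{enumerate}
\item[\bf A.] Annihilation amplifies the microscopic CP-violation by at most a
factor of order $x_F$, Eq.~\eqref{eq:ceiling}. The number-violating rates may
have any size and temperature dependence.
\item[\bf B.] The suppression eventually wins in both models,
Eq.~\eqref{eq:turnover}. For self-scattering, the preceding rise of $r_\infty$
has the closed form \eqref{eq:closed}, which saturates the bound in A
asymptotically.
\item[\bf C.] Annihilation has a third role: through unitarity, it limits the
CP-violation itself. For a scalar with contact interactions, a large asymmetry
then implies a \emph{lower} bound on the DM mass, Eq.~\eqref{eq:mass}.
\end{enumerate}
They are derived in Secs.~\ref{sec:ceiling}, \ref{sec:competition} and
\ref{sec:mass}, respectively. Sec.~\ref{sec:summary} summarizes the findings and
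their scope.

\section{CP-violating and conserving scatterings and the maximal asymmetry}
\label{sec:ceiling}

We adopt the setting of Ref.~\cite{GGM}. A complex scalar $\chi$, stabilized by
a $Z_N$ symmetry, is in kinetic equilibrium with a thermal bath, which includes
a lighter neutral scalar $\phi$. We use Maxwell-Boltzmann statistics and
radiation domination with constant $g_*$. A prime denotes $d/dx$, with
$x=m_\chi/T$. By a rate we mean a thermally averaged cross-section multiplied by
\begin{equation}
\frac{s}{Hx}=\sqrt{\frac{\pi g_*}{45}}\,\frac{m_\chi M_{\rm Pl}}{x^2}.
\label{eq:rate}
\end{equation}
The equilibrium yield is $Y_0=45x^2K_2(x)/(4\pi^4g_*)$. Its logarithmic slope
$\nu=-Y_0'/Y_0=K_1/K_2$ lies between $0$ and $1$. Also $\nu\ge1-3/(2x)$, since
$\sqrt x\,e^xK_2(x)$ decreases. We write
\[
Y=Y_\chi+Y_{\chi^\dagger},\qquad \Delta=Y_\chi-Y_{\chi^\dagger},\qquad X=Y-2Y_0,
\]
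and start from equilibrium, $X=\Delta=0$, at a fixed $x_i\ge1$ before
freeze-out. The individual yields stay positive, so $|\Delta|\le Y$.

For each model we shall identify an annihilation rate $k(x)$ and a CP-violating
ratio $\kappa(x)\le\kappa_{\max}\le1/2$. We take $k\propto x^{-2-n}$ with
$-1/2\le n\le1$. This covers Coulomb-enhanced, $s$-wave ($n=0$) and $p$-wave
annihilation. We \emph{define} $x_F$ by
\begin{equation}
k_F\,Y_0(x_F)=1,\qquad k_F\equiv k(x_F),
\end{equation}
and assume a cold relic, $x_F\ge15$. Note that $x_F$ grows only as the logarithm
of the annihilation cross-section. Finally, let
\begin{equation}
\kb=\sup_x\ \kappa(x)\min\{1,k_F/k(x)\}\ \le\ \sup_x\kappa(x).
\label{eq:kbar}
\end{equation}
The result of this section is that, to all orders in the CP-violation,
\begin{gather}
|\Delta(x)|\le \kb/k_F=\kb\,Y_0(x_F)\quad\text{for all }x,\label{eq:yield}\\[2pt]
\boxed{\ \artanh r_\infty\le\artanh2\kb+\frac{\kb\,x_F}{2(n+1)}\ }
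\label{eq:ceiling}
\end{gather}

To prove it, we trap the solution in a region of the $(X,\Delta)$ plane. Set
\[
D=\min\{1/k,\,1/k_F\},\qquad B=\min\{\kappa_{\max}D,\ \kb/k_F\}.
\]
Both are non-decreasing in $x$, and $\kappa D\le B\le\kappa_{\max}D$. The region
is
\begin{equation}
|\Delta|\le B,\qquad X\ge-B,\qquad X^2+\Delta^2\le D^2+B^2 .
\label{eq:region}
\end{equation}
It is convex, grows with $x$, and contains the initial point. A solution of a
locally Lipschitz system cannot leave such a region if the flow nowhere points
outward on its boundary~\cite{Nagumo}. The Boltzmann equations are unchanged when
$\Delta$ and all asymmetric rates change sign, so it is enough to consider
$\Delta\ge0$. We shall verify four properties in each model.
\begin{enumerate}
\item[(a)] If $X\ge-\Delta$ and $\kappa X\le\Delta$, then $\Delta'\le0$.
\item[(b)] If $Y+\Delta\le2Y_0$, then $Y'\ge0$.
\item[(c)] If $X>0$ and $\Delta\le\kappa_{\max}X$, then
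$XX'+\Delta\Delta'\le X\left[2Y_0(1-kX)-\frac38kX^2\right]$.
\item[(d)] If $r\ge2\kappa$ along the solution, then $(\artanh r)'\le k\Delta/2$.
\end{enumerate}
Property (b) applies whenever $Y\le Y_0$. Since $Y_0$ decreases, it implies
$Y\ge Y_0$ at all times.

Suppose that (a)--(d) hold. On the side $\Delta=B$ we have $-B\le X\le D$, so (a)
applies. On the side $X=-B$, (b) gives $X'=Y'+2\nu Y_0>0$. On the circular arc we
have $X\ge D$, so (c) applies. Its bracket is negative for $x\le x_F$, where
$kX\ge1$. For $t=x-x_F>0$ the bracket is largest at $X=1/k_F$, and it is negative
there because
\[
2k_FY_0\left(\frac{k_F}{k}-1\right)\le2e^{-0.9t}\left(e^{0.2t}-1\right)
\le0.4\,t\,e^{-0.7t}<\frac38 .
\]
Here we used $x_F\ge15$ and $n\le1$. The solution therefore stays in the region
\eqref{eq:region}, which proves Eq.~\eqref{eq:yield}.

At $x_F$ we have $Y\ge2Y_0-B\ge3Y_0/2$, and so $r(x_F)\le2\kb$. At later times
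$\kappa\le\kb$. By (d) and Eq.~\eqref{eq:yield}, $\artanh r$ then grows at most
at the rate $\kb k/(2k_F)$ whenever $r\ge2\kb$. Integrating with
$\int_{x_F}^\infty k\,dx=k_Fx_F/(n+1)$ gives Eq.~\eqref{eq:ceiling}.

\subsection{Asymmetric DM from scattering}
\label{sec:Z2}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Process & Label in Ref.~\cite{GGM} & Symmetric rate & Asymmetric rate\\ \hline
$\chi\chi\to\chi^\dagger\chi^\dagger$ & 1 & $b_1$ & $j_1$\\
$\chi\chi\to\chi\chi^\dagger$ & 2 & $b_2$ & $j_2$\\
$\chi\chi\to\phi\phi$ & 3 & $b_3$ & $j_3$\\
$\chi\chi^\dagger\to\phi\phi$ & $A$ & $a$ & none\\ \hline
\end{tabular}
\caption{\small\it Reactions of the $Z_2$ model. The rates $b_f$ and $j_f$
correspond to $\av{\sigma v}_f$ and $\av{\epsilon\sigma v}_f$.}
\label{tab:Z2}
\end{table}

The reactions of the $Z_2$ model are listed in Table~\ref{tab:Z2}, where
$\phi\phi$ may stand for a sum over any bath states. Unitarity requires
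$j\equiv j_1+j_2=-j_3$. With $j_D=j_1-j_2$ and $w=2b_1+b_2+b_3$, the Boltzmann
equations of Refs.~\cite{GGM,GGMZ2} are\footnote{The conversion
$\chi\phi\leftrightarrow\chi^\dagger\phi$ would add a wash-out term proportional
to $-\Delta$ to $\Delta'$. This preserves (a)--(d), so the bounds of this section
and of Sec.~\ref{sec:mass} hold with it included.}
\begin{align}
Y'&=-\frac a2\left(Y^2-\Delta^2-4Y_0^2\right)
-\frac{b_3}4\left(Y^2+\Delta^2-4Y_0^2\right)+\frac j2Y\Delta,\nonumber\\
\Delta'&=-\frac j4\left(Y^2-4Y_0^2\right)-\frac{j_D}4\Delta^2-\frac w2Y\Delta .
\label{eq:Z2}
\end{align}
For this model we set
\begin{equation}
k=a+b_3/2,\qquad\kappa=|j|/w,\qquad\kappa_{\max}=1/2 .
\end{equation}
Let $\epsilon\le1$ bound the CP-violation in every channel,
$|j_f|\le\epsilon b_f$. Then $|j|\le\epsilon\min\{b_3,b_1+b_2\}$ and
$|j_D|\le b_1+b_2$, so that
\begin{equation}
\kappa\le\epsilon/2,\qquad|j_D|\le w,\qquad3|j|+|j_D|\le2w .
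\label{eq:constraints}
\end{equation}

\emph{Property (a).} Since $Y^2-4Y_0^2=X(2Y-X)$, it suffices to show that
\[
|jX|(2Y-X)+|j_D|\Delta^2\le2wY\Delta .
\]
If $|X|\le\Delta$, the left side is at most $(3|j|+|j_D|)Y\Delta$, and
Eq.~\eqref{eq:constraints} applies. If $X>\Delta$, we use $|j|X\le w\Delta$ to
bound it by $w\Delta(2Y-X+\Delta)\le2wY\Delta$.

\emph{Property (b).} The term proportional to $a$ is non-negative. Since
$|j|\le b_3$, the other terms in $Y'$ sum to at least
$\frac{b_3}4[4Y_0^2-(Y+\Delta)^2]\ge0$.

\emph{Property (c).} Eqs.~\eqref{eq:Z2} give
\begin{align*}
XX'+\Delta\Delta'={}&X\left[2Y_0(\nu-kX)-\frac k2X^2+\frac a2\Delta^2
+\frac\Delta4(jX-b_3\Delta)\right]\\
&-\frac{\Delta^2}4\left(2wY+j_D\Delta\right).
\end{align*}
The second line is non-positive. For $\Delta\le X/2$, the last two terms in the
bracket sum to at most $aX^2/8+b_3X^2/16=kX^2/8$, as required.

\emph{Property (d).} With $\xi=1-r^2-4Y_0^2/Y^2$, Eqs.~\eqref{eq:Z2} give
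\begin{align*}
\frac{r'}Y&=\xi\left(\frac{kr}2-\frac j4\right)
-\left(j_1+\frac{j_2}2\right)r^2-\frac w2r+\frac{b_3}2r^3\\
&\le\xi\left(\frac{kr}2-\frac j4\right)-\frac w2r(1-r).
\end{align*}
If $\xi\ge0$, then $\xi\le1-r^2$ and $|j|\xi/4\le\kappa w(1-r)/2$. For
$r\ge2\kappa$ the wash-out term exceeds this, leaving $r'\le k\Delta(1-r^2)/2$.
If $\xi<0$, then $Y\ge Y_0$ implies $|\xi|\le4$. Since $2k\ge b_3\ge|j|$, the
first term is at most $|j|(1-r)$, and $r'\le0$ for $r\ge2\kappa$. This completes
the proof.

For $s$-wave annihilation, Eq.~\eqref{eq:ceiling} thus implies
\begin{equation}
\artanh r_\infty\le\artanh\epsilon+\epsilon\,x_F/4 .
\label{eq:epsZ2}
\end{equation}
For example, at $x_F=25$ a CP-violation of one percent gives $r_\infty<0.073$,
while $r_\infty\ge0.9$ requires $\epsilon>0.2$.

The estimate of $|\Delta|$ in Ref.~\cite{GGMZ2} is essentially $\kappa/k$
evaluated at freeze-out. Eq.~\eqref{eq:yield} shows that this expression is an
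upper limit, which no hierarchy of rates or nonlinear effect can exceed.

\subsection{Asymmetric DM from semi-annihilation}
\label{sec:Z3}

In the $Z_3$ model, let $b$ be the summed rate of $\chi\chi\to\chi^\dagger\phi$
and $\chi\chi\to\chi^\dagger\phi\phi$. Let $c$ and $j$ be the symmetric and
asymmetric rates of $\chi\chi\to\chi^\dagger\chi^\dagger\chi$. In terms of
$u=Y/2Y_0$, $d=\Delta/2Y_0$ and $p=u^2-d^2$, the equations of Ref.~\cite{GGM} are
\begin{align}
Y'&=-2aY_0^2(p-1)-\frac{Y_0^2}2\Big[b(u^2+d^2-u)+c(up-u^2-d^2)+jd(p+1-4u)\Big],
\nonumber\\
\Delta'&=-\frac{3Y_0^2}2\Big[bd(2u+1)+cd(2u+p)+ju(p-1)\Big].
\label{eq:Z3}
\end{align}
Here we set $k=a$, $\mu=\min\{b,c\}$ and $\kappa=|j|/\mu$. The unitarity sum rule
gives $\kappa\le\epsilon$. We assume $\kappa\le\kappa_{\max}=1/3$.

\emph{Property (a).} It suffices that $d(4u+1+p)\ge\kappa u|p-1|$. For $p\ge1$
we use $d\ge\kappa(u-1)$ and
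\[
(u-1)(4u+1+p)-u(p-1)\ge(u-1)(3u+1)\ge0,
\]
which follows from $p\le u^2$. For $p<1$, the hypothesis $u+d\ge1$ gives
$p\ge u-d\ge1-2d$. Hence $u(1-p)\le2ud$, which is enough.

\emph{Property (b).} Put $h=1-u$, so that $d\le\min\{u,h\}\le2uh$. In
$2Y'/Y_0^2$, the coefficients of $b$ and $c$ are $uh-d^2\ge0$ and
$u^2h+d^2(1+u)\ge0$. These two terms together are at least $\mu uh(1+u)$. From
$2u-1\le p\le u^2$ we get $|p+1-4u|\le1+u$, so the $j$ term is at most
$\frac23\mu uh(1+u)$ in modulus. The $a$ term is non-negative.

\emph{Property (c).} Now put $h=u-1$, so that $d\le h/3$ and
$0\le p-1\le h(u+1)$. The expansion and pair-annihilation terms obey (c), as in
Sec.~\ref{sec:Z2}. The $b$ and $c$ terms contribute at most
$-Y_0^3\mu h^2(u+8u^2/9)$ to $XX'+\Delta\Delta'$. The $j$ terms contribute at most
\[
Y_0^3|j|\,d\,\big[h(u^2+4u+1)+3uh(u+1)\big]\le Y_0^3\mu h^2\,(4u^2+7u+1)/9 .
\]
The sum of the two is non-positive for $u\ge1$.

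\emph{Property (d).} Pair annihilation contributes $a\Delta(1-1/p)/2\le k\Delta/2$
to $(\artanh r)'$. The other reactions contribute to $Yr'$ the amount
\[
-\frac{Y_0^2u}2\Big\{rb\,[4+u(5-r^2)]+rc\,[2p+u(7+r^2)]
+j\,[3(p-1)-r^2(p+1-4u)]\Big\}.
\]
The braces are at least $\mu r(4+12u+2p)-4\kappa\mu(1+u+p)$, which is
non-negative for $r\ge2\kappa$.

Hence, for $s$-wave annihilation and $\epsilon\le1/3$,
\begin{equation}
\artanh r_\infty\le\artanh2\epsilon+\epsilon\,x_F/2 .
\end{equation}
At $x_F=25$, reaching $r_\infty\ge0.9$ requires $\epsilon>0.1$.

\subsection{General $Z_N$ reactions}

Ref.~\cite{Blazek} notes that the $Z_3$ Lagrangian produces further asymmetric
channels, such as $\chi\chi^\dagger\leftrightarrow3\chi$, which
Eqs.~\eqref{eq:Z3} omit. At first order in $\epsilon$ we can include them all.
Take any $N\ge2$ and any set of number-violating reactions with at most $N$ DM
particles on each side. We continue to take pair annihilation, with $k=a$, as the
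only depletion process that conserves DM number.

Consider a channel connecting states with $N_1$ and $N_2$ DM particles. Their net
DM numbers differ by a nonzero multiple of $N$, so we can write them as
$-l_1\le0$ and $l_2\ge0$, with $q=l_1+l_2\ge N$. Let $\gamma(1\pm\epsilon_c)$ be
the forward and backward rates of change of the yield in equilibrium, with
$|\epsilon_c|\le\epsilon$. Adding the conjugate channel by CPT, we have to first
order
\begin{align*}
\Delta'&=-2\sum\gamma q\left[L\,\Delta/Y-\epsilon_c(u^{N_1}+u^{N_2}-2)\right],
\qquad L=l_1u^{N_1}+l_2u^{N_2},\\
Y'&=-2kY_0^2(u^2-1)-2\sum\gamma\,(N_2-N_1)(u^{N_2}-u^{N_1}).
\end{align*}
The constant $-2$ may be inserted because unitarity makes the total source vanish
in equilibrium. Every channel pushes $u$ towards one, so $0\le X\le D$ as before.

Next, $u^M-1\le Mu^M(1-1/u)$ and $N_1u^{N_1}+N_2u^{N_2}\le NL$. The latter is
immediate if $l_1,l_2\ge1$. If $l_1=0$, it follows from $l_2=N_2=N\ge2$, and
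likewise if $l_2=0$. Thus $|\Delta|$ cannot grow when $|\Delta|\ge N\epsilon X$,
and so $|\Delta|\le N\epsilon D$.

If $N_2>N_1$, then $N_2-N_1\le N-l_1\le l_2$, and similarly with the labels
exchanged. Hence $(N_2-N_1)(u^{N_2}-u^{N_1})\le L$. Each channel then adds at most
$-2\gamma L[(q-1)r-qN\epsilon]$ to $Yr'$, which is non-positive for
$r\ge2N\epsilon$. Integrating from $x_F$ as before gives, at first order in
$\epsilon$,
\begin{equation}
r_\infty\le N\epsilon\left[2+\frac{x_F}{2(n+1)}\right].
\end{equation}
Additional channels can change the coefficient, but the amplification remains
logarithmic in the annihilation rate.

\section{The competition between the two roles}
\label{sec:competition}

We now determine how $r_\infty$ varies with the annihilation rate. In this
section the annihilation is $s$-wave, $k=\lambda/x^2$.

\subsection{Strong pair annihilation}
\label{sec:strong}

Let $\av{\sigma v}_A\to\infty$ with all other cross-sections fixed and bounded in
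$x$. In the $Z_3$ model we also use $c/Y_0=O(x^{-2})$, which holds for the
Boltzmann-suppressed $2\to3$ rate of Ref.~\cite{GGM}. We show that in both
models, without expanding in $\epsilon$,
\begin{equation}
\lambda\Delta_\infty\to\delta,\qquad
\frac{\lambda Y_\infty}{2x_F}\to1,\qquad
\boxed{\ x_F\,r_\infty\to|\delta|/2\ }
\label{eq:turnover}
\end{equation}
The constant $\delta$ is independent of $\av{\sigma v}_A$. It has the form of the
usual efficiency integral of leptogenesis~\cite{BDP},
\begin{equation}
\delta=-\int_{x_i}^\infty dx\;x^2\,\nu\,\hat\jmath\,Y_0\,
\exp\left(-\int_x^\infty\hat w\,Y_0\,dx'\right),
\end{equation}
where $(\hat\jmath,\hat w)=(j,w)$ for $Z_2$ and $(3j/2,\,9(b+c)/4)$ for $Z_3$.

By Eq.~\eqref{eq:region}, both $|X|$ and $|\Delta|$ are at most
$2D=2\min\{x,x_F\}^2/\lambda$. Therefore
\[
\Delta'=-Y_0(\hat\jmath X+\hat w\Delta)+O(D^2/x^2).
\]
The remainder changes $\lambda\Delta$ by $O(x_F^4/\lambda)$, which tends to zero.
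On any bounded interval, $X'+2kY_0X=2\nu Y_0+O(1/\lambda)$, so
$\lambda X\to x^2\nu$ at each $x>x_i$. Since $\lambda|X|\le2x^2$, dominated
convergence gives the first limit. The same estimates show that
$\lambda|\Delta|$ is bounded uniformly in $x$.

Using $Y\ge Y_0$, both models give $(1/Y)'=k\xi/2+O(x^{-2})$, with $\xi$ as in
Sec.~\ref{sec:Z2}. From $\xi\le1$ we get $1/Y\le(1+o(1))\lambda/(2x_F)$ for
$x\ge x_F$. This implies $r=O(1/x_F)$ and $Y_0/Y=O(x_Fe^{-0.9(x-x_F)})$. Hence
$\xi\to1$ uniformly for $x\ge x_F+2\ln x_F$. Integrating over this range gives the
matching lower bound on $1/Y_\infty$, and completes the proof.

The factors of $\lambda$ from the two roles cancel in $r_\infty$, leaving
$r_\infty\propto1/\ln\av{\sigma v}_A$ when $\delta\ne0$. So the decline that
Ref.~\cite{GGM} found for semi-annihilation must also occur for self-scattering.

\subsection{A closed form for the scattering model}

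We now take constant cross-sections in Eqs.~\eqref{eq:Z2} and work at first order
in the CP-violation. The competition is governed by
\begin{equation}
\rho=\frac wk=
\frac{2\av{\sigma v}_1+\av{\sigma v}_2+\av{\sigma v}_3}
{\av{\sigma v}_A+\av{\sigma v}_3/2}.
\end{equation}
With $y=Y/2$, the equations become $y'=-k(y^2-Y_0^2)$ and
$\Delta'=(j/k)y'-\rho ky\Delta$. Introduce the remaining optical depth
$\tau=\int_x^\infty ky\,dx'$ and the ratio $R(\tau)=y/y_\infty$, continued as a
constant beyond $\tau(x_i)$. Solving for $\Delta$ and integrating by parts gives
\begin{equation}
r_\infty=\frac\kappa2\,\rho^2\int_0^\infty[R(\tau)-1]\,e^{-\rho\tau}d\tau .
\label{eq:laplace}
\end{equation}
The asymmetry is thus a Laplace transform of the ordinary symmetric freeze-out
solution. We evaluate it for $x_F\to\infty$ with
$x_F^{-2}\le\rho\le\rho_{\max}$, for any fixed $\rho_{\max}$. (For an earlier
boundary-layer analysis of symmetric freeze-out, see Ref.~\cite{Bender}.) We
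claim that $R$ can be replaced by
\begin{equation}
R_0(\tau)=e^\tau\zeta K_1(\zeta),\qquad\text{where }K_0(\zeta)=x_Fe^{-\tau}.
\end{equation}

Put $z=kY_0$, $\omega=ky$ and $t=x-x_F$. Eq.~\eqref{eq:region} with $B=0$ gives
$z\le\omega\le z+1/2$. The argument of Sec.~\ref{sec:strong} gives
$x_Fk_Fy_\infty\to1$, so $R=x_F\,\omega\,(x/x_F)^2(1+o(1))$. Integrating
$(\ln y)'=-\omega+z^2/\omega$ gives the exact relation
\begin{equation}
R=\exp\left(\tau-\int_x^\infty\frac{z^2}{\omega}\,dx'\right).
\label{eq:Rexact}
\end{equation}
Fix a large $t_0$ and consider four ranges.
\begin{enumerate}
\item For $|t|\le t_0$, we have $z\to e^{-t}$, and the equation for $\omega$ tends
to $d\omega/dt=z^2-\omega^2$. Solutions with $\omega\ge z$ approach each other at
a rate of at least $2z$. The only one with $\omega-z$ bounded as $t\to-\infty$ is
therefore $\omega=zK_1(z)/K_0(z)$. Since $(zK_1)_z=-zK_0$,
Eq.~\eqref{eq:Rexact} gives $Re^{-\tau}\to zK_1(z)$. Comparing with
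$R\simeq x_F\omega$ gives $\zeta\to z$, and so $R/R_0\to1$.
\item For $t>t_0$, we have $d\ln R/d\tau=1-(Y_0/y)^2$. Here
$Y_0/y\le(1+t)e^{-0.9t}$, because $(1/y)'\le k_F$. The integral in
Eq.~\eqref{eq:Rexact} is at most $e^{-t_0}$. Thus $R-1$ equals $e^\tau-1$ up to a
relative error that vanishes as $t_0\to\infty$. The same holds for $R_0$, for
which $d\ln R_0/d\tau=1-K_0^2/K_1^2$, apart from an additive term exponentially
small in $x_F$.
\item For $t<-t_0$ and $z\le x_F^3$, we have $x/x_F\to1$ and
$\tau=\ln x_F+z(1+o(1))+O(\ln z)$. Both $R$ and $R_0$ equal $x_F(\tau-\ln x_F)$,
with a relative error that vanishes as $x_F\to\infty$ and then $t_0\to\infty$.
\item For $z>x_F^3$, we have $\tau\ge z/3$, so $\rho\tau\ge x_F/3$. Both $R$ and
$R_0$ are $O(x_F\tau)$, and their contributions are exponentially small.
\end{enumerate}
The integrand in Eq.~\eqref{eq:laplace} is non-negative, so these relative errors
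carry over to the integral uniformly in $\rho$. We insert $R_0$, integrate by
parts and use $\int_0^\infty\zeta K_0\,d\zeta=1$. The result is
\begin{equation}
\boxed{\ r_\infty=\frac\kappa2\,\frac{\rho}{1-\rho}
\left[\rho\,I(\rho)\,x_F^{\,1-\rho}-1\right](1+o(1)),\qquad
I(\rho)=\int_0^\infty\zeta K_0(\zeta)^\rho\,d\zeta\ }
\label{eq:closed}
\end{equation}

This formula covers both wash-out and annihilation dominance. For $\rho>1$, we
find $r_\infty\to\kappa\rho/[2(\rho-1)]$, with no growth in $x_F$. At $\rho=1$,
$r_\infty\simeq(\kappa/2)\ln x_F$. For $\rho<1$, the amplification is a power of
$x_F$ whose exponent $1-\rho$ is set by the ratio of the rates.

As $\rho\to0$, $\rho^2I(\rho)\to1$. The choice $\rho=1/x_F$ therefore gives
$r_\infty=(\kappa x_F/2)(1+o(1))$, which is also the leading behaviour of the
approximation in Ref.~\cite{GGMZ2}. Moreover, $\kappa=\epsilon/2$ for $b_1=0$,
$b_2=b_3$ and $j_2=-j_3=\epsilon b_3$. For $s$-wave annihilation in this model,
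the coefficient of $x_F$ in Eqs.~\eqref{eq:ceiling} and \eqref{eq:epsZ2} thus
cannot be lowered.

\section{$S$-matrix unitarity and the dark matter mass}
\label{sec:mass}

So far the CP-violation has been a free input, as in the DM analysis of
Ref.~\cite{GGM}. However, a rate asymmetry requires rescattering between the
channels whose asymmetries compensate each other~\cite{KolbWolfram,Wolfenstein}.
In the $Z_2$ model, the asymmetry of $\chi\chi\to\phi\phi$ is compensated by
final states with two DM particles. The rescattering that connects them is DM
annihilation itself. We now turn this observation into an inequality that needs
no loop expansion.

We treat the DM as non-relativistic and make three assumptions, which describe
the contact-interaction model of Refs.~\cite{GGM,GGMZ2}:
\begin{enumerate}
\item[(i)] A DM pair scatters into a DM pair, or into bath particles alone.
\item[(ii)] Annihilation is $s$-wave, and
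$(\sigma v)_{\rm ann}=(\sigma_A+\sigma_3/2)v$ is independent of the relative
velocity $v$.
\item[(iii)] $\sigma_{\rm tot}=\sigma_1+\sigma_2+\sigma_3$ does not increase
with $v$.
\end{enumerate}

Consider the $s$-wave $S$-matrix at fixed energy. Let $\Pi$ project on the states
without DM, and write
\[
S\ket{\chi\chi}=\alpha\ket{\chi\chi}+\beta\ket f,\qquad
S^\dagger\ket{\chi\chi}=\alpha^*\ket{\chi\chi}+\beta\ket g .
\]
Here $\beta^2=1-|\alpha|^2$, and $f$ and $g$ are unit vectors orthogonal to
$\ket{\chi\chi}$. If $\beta=0$ there is no asymmetry. Otherwise, applying $S$ to
the second equation gives $S\ket g=\beta\ket{\chi\chi}-\alpha^*\ket f$. Hence
\[
\|\Pi f\|^2\ge\|\Pi Sg\|^2=\|\Pi g\|^2+\langle g|S^\dagger[\Pi,S]\ket g
\ge\|\Pi g\|^2-\|[\Pi,S]\| .
\]
Exchanging $S$ and $S^\dagger$ gives the same inequality with $f$ and $g$
exchanged.

Let $P_i$ and $\bar P_i$ be the probabilities of process $i$ in
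Table~\ref{tab:Z2} and of its conjugate. The commutator consists of the two
off-diagonal blocks $\Pi S(1-\Pi)$ and $-(1-\Pi)S\Pi$, and its norm is the larger
of their norms. By CPT, each block has squared Hilbert-Schmidt norm
$P_{\rm ann}=P_A+P_3+\bar P_3$. Therefore $\|[\Pi,S]\|\le\sqrt{P_{\rm ann}}$.

We have $P_3=\beta^2\|\Pi f\|^2$. CPT gives $\bar P_3=\beta^2\|\Pi g\|^2$ and
$\sum_iP_i=\sum_i\bar P_i=\beta^2$, with sums over $i=1,2,3$. Combining these
relations,
\begin{equation}
|P_3-\bar P_3|\le\frac12\sqrt{P_{\rm ann}}\ \sum_{i=1}^3(P_i+\bar P_i).
\label{eq:Smatrix}
\end{equation}

In the normalization of Eqs.~\eqref{eq:Z2}, including the factor of two for
identical bosons, the $s$-wave cross-sections are
\[
\sigma_A=\frac{4\pi P_A}{m_\chi^2v^2},\qquad
\sigma_i=\frac{8\pi(P_i+\bar P_i)}{m_\chi^2v^2},\qquad
(\epsilon\sigma)_i=\frac{8\pi(P_i-\bar P_i)}{m_\chi^2v^2}.
\]
Thus $P_{\rm ann}=m_\chi^2v\,(\sigma v)_{\rm ann}/4\pi$. Higher partial waves of
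the self-scattering add to $w$ but not to $j=-j_3$. Averaging
Eq.~\eqref{eq:Smatrix} and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
\kappa(x)^2\le\frac{m_\chi^2(\sigma v)_{\rm ann}}{16\pi}\,
\frac{\av{\sigma_{\rm tot}v^2}}{\av{\sigma_{\rm tot}v}}
\le\frac{3\,m_\chi^2(\sigma v)_{\rm ann}}{32\sqrt{\pi x}} .
\label{eq:kappabound}
\end{equation}
In the last step, a non-increasing weight $\sigma_{\rm tot}$ can only lower the
mean velocity, so the ratio of averages is at most
$\av{v^2}/\av v=\frac32\sqrt{\pi/x}$. Early times enter Eq.~\eqref{eq:kbar} with
the weight $x^2/x_F^2$. Hence $\kb^2$ is bounded by the right side of
Eq.~\eqref{eq:kappabound} at $x=x_F$.

Eq.~\eqref{eq:ceiling} implies $r_\infty\le\kb(x_F+4)/2$, and
Eq.~\eqref{eq:yield} gives $r_\infty Y_\infty\le\kb/k_F$. Their product involves
only $\kb^2/k_F$. By Eqs.~\eqref{eq:rate} and \eqref{eq:kappabound}, the
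annihilation cross-section cancels in the bound on this ratio, leaving
\begin{equation}
r_\infty^2\,Y_\infty\le\frac{9\sqrt5}{64\pi}\,
\frac{x_F^{3/2}(x_F+4)}{\sqrt{g_*}}\,\frac{m_\chi}{M_{\rm Pl}} .
\label{eq:general}
\end{equation}

The observed density $\Omega_\chi h^2=0.12$~\cite{Planck} corresponds to
$m_\chi Y_\infty=4.37\times10^{-10}$~GeV. Take $M_{\rm Pl}=1.22\times10^{19}$~GeV
and $g_*\ge100$, as appropriate for multi-TeV DM. If $x_F\le29$,
Eq.~\eqref{eq:general} gives $r_\infty^2\le9.7\times10^{-9}(m_\chi/{\rm GeV})^2$.
If $x_F>29$, then $Y_0(x_F)<6.2\times10^{-14}$, and Eq.~\eqref{eq:yield} with
$\kb\le1/2$ gives $r_\infty<m_\chi/(14~{\rm TeV})$. In either case,
\begin{equation}
\boxed{\ r_\infty\le\frac{m_\chi}{10~{\rm TeV}}\ }
\label{eq:mass}
\end{equation}
For lighter DM with $g_*\ge10$, dividing the cases at $x_F=31$ gives
$r_\infty\le m_\chi/(5~{\rm TeV})$.

No coupling or phase appears in Eq.~\eqref{eq:mass}. A relic with
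$r_\infty\ge0.9$ must weigh at least $9$~TeV, and a $5$~GeV relic has
$r_\infty\le10^{-3}$. The one-loop study of Ref.~\cite{GGMZ2} found masses of
order $10$~TeV to be typical. Eq.~\eqref{eq:mass} shows that this scale is
necessary for a nearly complete asymmetry. It complements the familiar unitarity
limits~\cite{Griest,BaldesPetraki}, which bound the mass from above.

\section{Summary}
\label{sec:summary}

We have determined the outcome of the dual role of CP-conserving annihilation
found in Ref.~\cite{GGM}. Its two effects cancel up to a logarithm, so the
CP-violation is amplified by at most a factor of order $x_F$. For very strong
annihilation, the fractional asymmetry tends to zero in both the self-scattering
and semi-annihilation models. In the self-scattering model, unitarity also ties
the CP-violation to the annihilation cross-section. The observed relic density
then restricts a nearly complete asymmetry to masses of about $10$~TeV and above.

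The bound \eqref{eq:ceiling} holds for the nonlinear equations of both models,
with $\kappa\le1/3$ in the $Z_3$ case. Its extension to general $Z_N$ reactions
and the closed form \eqref{eq:closed} hold at first order in the CP-violation,
the latter at large $x_F$. We have shown the coefficient of $x_F$ to be optimal
only for the $Z_2$ model with $s$-wave annihilation. We do not claim that the
constant in Eq.~\eqref{eq:mass} is optimal.

The assumptions also indicate how lighter asymmetric DM can be obtained from
scatterings. One needs, for instance, a second species out of equilibrium, as in
Refs.~\cite{Baldes,Blazek}, a non-thermal history, or an annihilation
cross-section that rises steeply after the asymmetry has formed. Increasing the
$s$-wave pair-annihilation rate alone is not sufficient.

\end{document}
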